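\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp criterion for cscK metrics on Galois coverings]{A sharp criterion for constant scalar curvature K\"ahler metrics on ramified Galois coverings}
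\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Della Vedova and Shi obtained constant scalar curvature K\"ahler (cscK) metrics on ramified Galois coverings under two nefness conditions. We remove the first one, the nefness of the log canonical class, in every dimension. We show that the constant in the remaining condition is optimal, and we determine the exact range of admissible multiples of the branching divisor. The main tool is a sharp upper bound for Donaldson's $J$-functional. It also removes the positivity assumption on the canonical class from the criteria of Weinkove, Li-Shi-Yao and K. Zhang.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to find the sharp form of a numerical criterion for the existence of constant scalar curvature K\"ahler (cscK) metrics on ramified coverings. Throughout, $M$ and $N$ are compact connected K\"ahler manifolds of dimension $n\geq 2$, and $f:M\to N$ is a ramified Galois covering, so that $N=M/G$ for a finite group $G$ of automorphisms which does not act freely. If $\om_N$ is a K\"ahler form on $N$, then $[f^*\om_N]$ is a K\"ahler class, and one asks whether it contains a cscK metric.

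For Fano manifolds this question was studied by Arezzo-Ghigi-Pirola \cite{AGP}, Li-Sun \cite{LS} and Dervan \cite{Der}. Arezzo-Della Vedova-Shi \cite{ADS} treated arbitrary K\"ahler classes by means of the theorem of Chen-Cheng \cite{CC}. An algebraic counterpart, for branching divisors of large degree, is due to Dervan-Papazachariou \cite{DP}.

We need some notation. Let $B_f=\sum_i(1-\frac1{d_i})B_i$ be the branching divisor, so that $K_M=f^*(K_N+B_f)$, and let $\delta_f$ be the log canonical threshold of $(N,B_f)$. One has
$$1<\delta_f\leq\min_i\frac{d_i}{d_i-1},$$
with equality on the right when the branch locus has normal crossings, for instance when $G$ is abelian. Put $\theta_\delta:=K_N+\delta B_f$. For a real $(1,1)$-class $\theta$ on an $n$-dimensional compact K\"ahler manifold $(X,\om)$ we write
$$\mu(\theta):=\frac{\theta\cdot[\om]^{n-1}}{[\om]^n},\qquad Q(\theta):=n\mu(\theta)[\om]-(n-1)\theta .$$
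Finally, $\sigma(X,[\om])$ is the supremum of the real numbers $s$ such that $\cK-s(I-J)$ is bounded from below. Here $\cK$ is the K-energy and $I,J$ are Aubin's functionals. Thus $\sigma>0$ means that the K-energy is proper. We have $\sigma\geq0$ whenever the K-energy is bounded from below, in particular when $[\om]$ contains a cscK metric \cite{BB}.

The main theorem of \cite{ADS} assumes that the K-energy of $N$ is bounded from below and that \emph{both} $\theta_\delta$ and $Q(\theta_\delta)$ are nef for a suitable $\delta\geq1$. Our main result needs only the second class.

\begin{theorem}\label{thm:Galois}
Let $f:M\to N$ be a ramified Galois covering and let $\om_N$ be a K\"ahler form with $\sigma(N,[\om_N])\geq0$. Assume that
$$Q(\theta_\delta)=\frac{n(K_N+\delta B_f)\cdot[\om_N]^{n-1}}{[\om_N]^n}[\om_N]-(n-1)(K_N+\delta B_f)$$
is nef for some $\delta\in[1,\delta_f)$. Then $[f^*\om_N]$ contains a cscK metric.

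The value $\delta=\delta_f$ is also allowed if $\sigma(N,[\om_N])>0$, or if $Q(\theta_{\delta_f})$ is a K\"ahler class. For $\delta=1$ the assumption on $\sigma(N,[\om_N])$ is not needed.
\end{theorem}

By a cyclic covering of order $d$ branched along $B$ we shall mean one with $B_f=(1-\frac1d)B$. A cscK manifold without holomorphic vector fields has $\sigma>0$ \cite{BDL2}, so in the cyclic case we get:

\begin{corollary}\label{coro:cyclic}
Let $(N,\om_N)$ be cscK and let $f:M\to N$ be a cyclic covering of order $d$ branched along a smooth divisor $B$. If $Q(K_N+(1-\beta)B)$ is nef for some $\beta\in(0,\frac1d]$, then $[f^*\om_N]$ contains a cscK metric. If $N$ has no non-zero holomorphic vector field, $\beta=0$ is allowed as well.
\end{corollary}

As in \cite{LS,ADS}, we interpolate between the K-energy of $N$ and the log-K-energy of $(N,\delta B_f)$. The latter is the sum of an entropy term and of Donaldson's functional $\hat J_{\theta_\delta}$. In \cite{ADS} this functional is bounded from below by solving a $J$-equation, and this is where the positivity of $\theta_\delta$ enters. Without positivity the equation is not elliptic and the functional need not be convex. We use instead the following \emph{upper} bound, which is the main new ingredient of the paper.

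\begin{theorem}\label{thm:J}
Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n\geq2$. There is a constant $C=C(X,\om)$ such that, for every smooth closed semipositive $(1,1)$-form $\gamma$ and every K\"ahler potential $\varphi$,
$$\hat J_\gamma(\varphi)\leq n\mu(\gamma)\Big((I-J)(\varphi)+C\log\big(2+(I-J)(\varphi)\big)\Big).$$
\end{theorem}

The coefficient $n\mu(\gamma)$ is optimal. Indeed, if $X$ is a product with a one-dimensional factor, $\gamma$ is the K\"ahler form of that factor and $\varphi$ is pulled back from it, then $\hat J_\gamma(\varphi)=n\mu(\gamma)(I-J)(\varphi)$.

The theorem has consequences even when there is no covering. Let $\delta^A([\om])>0$ be K. Zhang's analytic $\delta$-invariant \cite{Zha}.

\begin{corollary}\label{coro:general}
Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n\geq2$. If $Q(K_X)$ is nef, or more generally if $Q(K_X)+s[\om]$ is nef for some $s<\delta^A([\om])$, then the K-energy is proper and $[\om]$ contains a cscK metric.
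\end{corollary}

\begin{remark}
The criterion of Weinkove \cite{Wei} assumes in addition that $K_X$ is ample. Those of Li-Shi-Yao \cite{LSY}, Zhang \cite{Zha} and Sj\"ostr\"om Dyrefelt \cite{SD} assume the positivity of $K_X+s[\om]$. The closest earlier results without such an assumption are the following.

In arbitrary dimension, Fujita \cite{Fuj} proved the uniform K-stability of a (possibly singular) polarized variety $(X,L)$ when $\mu(K_X)>0$ and $\frac{n^2}{n^2-1}\mu(K_X)L-K_X$ is ample. He also argues through an upper bound, namely $n\mu(\gamma)J$ on test configurations. Replacing $J$ by $I-J$ is what gives the optimal constant $\frac{n}{n-1}$.

For $n=2$ the optimal constant was obtained by Hattori \cite{Hat}, for polarized surfaces and pseudoeffective twisting classes. A version for K\"ahler surfaces is announced in \cite[\S2]{SD2}.
\end{remark}

When the K\"ahler class is proportional to the branching divisor, the endpoint needs no extra hypothesis. The next statement is proved in \cite{ADS} under the further assumption that $K_N+B$ is nef.

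\begin{theorem}\label{thm:cyclic}
Let $f:M\to N$ be a cyclic covering branched along a smooth divisor $B$. Assume that $[\om_N]$ is a positive multiple of $c_1(B)$ and that $\sigma(N,[\om_N])\geq0$. If $Q(K_N+B)$ is nef, then $[f^*\om_N]$ contains a cscK metric.
\end{theorem}

Finally, we show that Theorem \ref{thm:Galois} is sharp.

\begin{theorem}\label{thm:sharp}
Each of the following situations occurs for some ramified Galois covering $f$ and some $\om_N$ such that $[f^*\om_N]$ contains no cscK metric.
\begin{enumerate}
\item[(a)] The metric $\om_N$ is cscK, and $\theta_1$ and $(n+\epsilon)\mu(\theta_1)[\om_N]-(n-1)\theta_1$ are ample. Here $n\geq2$ and $\epsilon>0$ can be prescribed.
\item[(b)] $Q(\theta_\delta)$ is nef for some $\delta\in(1,\delta_f)$.
\item[(c)] $\sigma(N,[\om_N])\geq0$ and $\theta_{\delta_f}=0$.
\item[(d)] The K-energy of $[\om_N]$ is bounded from below, and $\theta_\delta$ and $Q(\theta_\delta)$ are ample for some $\delta$ with $1<\delta<\min_i\frac{d_i}{d_i-1}$.
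\end{enumerate}
\end{theorem}

So the coefficient $n$ in $Q$ cannot be increased, the hypothesis on $N$ cannot be dropped, and the interval $[1,\delta_f)$ cannot be closed in general.

\begin{remark}
In the version of \cite{ADS} that we cite, the range of $\delta$ is stated as $[1,\min_i\frac{d_i}{d_i-1})$. The proof given there uses the positivity of a log-$\alpha$-invariant, which holds only for $\delta<\delta_f$. By (d), the statement is false in the larger range. The two ranges agree for normal crossing branch loci.
\end{remark}

The paper is organized as follows. Section \ref{sec:prelim} recalls the energy functionals and the reduction, due to \cite{ADS}, to a log-K-energy on $N$. Theorem \ref{thm:J} is proved in Section \ref{sec:J}, and Theorems \ref{thm:Galois} and \ref{thm:cyclic} in Sections \ref{sec:main} and \ref{sec:cyclic}. Section \ref{sec:examples} contains examples and the proof of Theorem \ref{thm:sharp}. There we also show that, once the nefness of $\theta_1$ is dropped, the condition on $Q(\theta_1)$ cannot be relaxed to the familiar inequalities on subvarieties.

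\section{Preliminaries}\label{sec:prelim}

Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n$. We write $V=\int_X\om^n$, $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $\om_\varphi=\om+dd^c\varphi$ and $\cH=\{\varphi\in C^\infty(X;\R)\,|\,\om_\varphi>0\}$. For a smooth closed real $(1,1)$-form $\theta$ set
\begin{align*}
\cE(\varphi)&=\frac1{(n+1)V}\sum_{j=0}^n\int_X\varphi\,\om_\varphi^j\wedge\om^{n-j},\\
\hat J_\theta(\varphi)&=\frac1V\sum_{j=0}^{n-1}\int_X\varphi\,\theta\wedge\om_\varphi^j\wedge\om^{n-1-j}-n\mu(\theta)\cE(\varphi).
\end{align*}
Along a smooth path,
\begin{equation}\label{eq:var}
\frac{d\cE}{dt}=\frac1V\int_X\dot\varphi\,\om_\varphi^n,\qquad
\frac{d\hat J_\theta}{dt}=\frac nV\int_X\dot\varphi\,\big(\theta\wedge\om_\varphi^{n-1}-\mu(\theta)\om_\varphi^n\big).
\end{equation}
The functional $\hat J_\theta$ is linear in $\theta$ and is unchanged when a constant is added to $\varphi$. Replacing $\theta$ by $\theta+dd^ch$ adds the bounded term $\frac1V\int_Xh(\om_\varphi^n-\om^n)$. Changing the reference form within $[\om]$ adds a constant. We shall therefore often specify only cohomology classes.

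Aubin's functionals $I(\varphi)=\frac1V\int_X\varphi(\om^n-\om_\varphi^n)$ and $J(\varphi)=\frac1V\int_X\varphi\,\om^n-\cE(\varphi)$ satisfy
\begin{equation}\label{eq:IJ}
\hat J_\om=I-J,\qquad 0\leq\tfrac1nJ\leq I-J\leq\tfrac n{n+1}I .
\end{equation}
By Tian \cite{T0}, there are constants $\kappa,C_0>0$ such that
\begin{equation}\label{eq:tian}
\int_Xe^{-\kappa(u-\sup u)}\om^n\leq C_0\qquad\text{for all }u\in\cH .
\end{equation}
In particular $\sup u-\frac1V\int_Xu\,\om^n$ is uniformly bounded on $\cH$.

For a functional $F$ on $\cH$ let
$$\Gamma(F):=\sup\{s\in\R\ |\ F-s(I-J)\text{ is bounded from below on }\cH\}.$$
Then $\Gamma$ is superadditive and positively homogeneous, and it is unchanged by bounded perturbations of $F$.

Let $D=\sum c_iD_i$ be an effective $\R$-divisor. Put $|s_D|^2=\prod|s_i|^{2c_i}$, where $s_i$ is a defining section of $D_i$, measured in a smooth Hermitian metric. The log-entropy and the log-K-energy are
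$$\Ent_D(\varphi)=\frac1V\int_X\log\Big(|s_D|^2\,\frac{\om_\varphi^n}{\om^n}\Big)\om_\varphi^n,\qquad \cK_D=\Ent_D+\hat J_{K_X+D}.$$
Up to bounded terms, $\cK_D$ is affine in $D$, and $\cK_0$ is the K-energy by the Chen-Tian formula. By definition $\sigma(X,[\om])=\Gamma(\cK_0)$ and $\delta^A([\om])=\Gamma(\Ent_0)$. The log-$\alpha$-invariant $\alpha(D)$ is the supremum of the numbers $\alpha>0$ for which $\int_Xe^{-\alpha(u-\sup u)}|s_D|^{-2}\om^n$ is bounded on $\cH$.

The next lemma is standard.

\begin{lemma}\label{lem:entropy}
If $|s_D|^{-2}\in L^p$ for some $p>1$, then $\Gamma(\Ent_D)\geq\frac{n+1}n\alpha(D)>0$.
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{eq:tian} give $\alpha(D)>0$. For $0<\alpha<\alpha(D)$, Jensen's inequality for the probability measure $\om_\varphi^n/V$ gives
$$\Ent_D(\varphi)\geq\frac\alpha V\int_X(\sup\varphi-\varphi)\,\om_\varphi^n-C\geq\alpha I(\varphi)-C .$$
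Now apply \eqref{eq:IJ}.
\end{proof}

We return to the covering $f$. Since $f^*B_f$ is the divisor of the Jacobian of $f$,
$$\Omega:=f^*\big(|s_{B_f}|^{-2}\om_N^n\big)$$
is a smooth positive volume form on $M$. The number $\delta_f$ is the supremum of those $\delta$ for which $|s_{B_f}|^{-2\delta}$ is integrable. Pulling back the integral to $M$ shows that $\delta_f>1$.

We use the equivariant form of Chen-Cheng's theorem \cite{CC} stated in \cite[Theorem 4.1]{ADS}: \emph{if $G$ is a finite group of automorphisms preserving a K\"ahler class, and the K-energy is proper on $G$-invariant potentials, then the class contains a cscK metric.} The following consequence is contained in \cite[\S\S2--4]{ADS}. We recall the argument.

\begin{lemma}\label{lem:cover}
If $\Gamma(\cK_{B_f})>0$ on $(N,\om_N)$, then $[f^*\om_N]$ contains a cscK metric.
\end{lemma}

\begin{proof}
Suppose that $\cK_{B_f}\geq\epsilon(I-J)-C$ on $\cH$, with $\epsilon>0$. Let $\phi$ be a continuous $\om_N$-psh function of finite entropy. By \cite[Lemma 3.1]{BDL}, it is a $d_1$-limit of potentials $\phi_j\in\cH$ with $\Ent_0(\phi_j)\to\Ent_0(\phi)$. The functionals $\hat J_\theta$ are $d_1$-continuous, the Monge-Amp\`ere measures converge weakly, and $\log|s_{B_f}|^2$ is upper semicontinuous. Hence $\cK_{B_f}(\phi)\geq\limsup_j\cK_{B_f}(\phi_j)$, and the inequality extends to $\phi$.

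A $G$-invariant K\"ahler form $\om'\in[f^*\om_N]$ equals $f^*(\om_N+dd^c\phi)$ for a continuous $\om_N$-psh function $\phi$, smooth off the branch locus. The Monge-Amp\`ere density of $\phi$ is $O(|s_{B_f}|^{-2})$, so its entropy is finite. As $\Omega$ is smooth and positive, the entropy of $\om'$ on $M$ differs from $\Ent_{B_f}(\phi)$ by a term bounded independently of $\om'$. In the same sense, $\hat J_{K_M}$ and $I-J$ at $\om'$ agree with $\hat J_{K_N+B_f}(\phi)$ and $(I-J)(\phi)$. This is because $K_M=f^*(K_N+B_f)$ and mixed Monge-Amp\`ere measures of bounded potentials do not charge the branch locus. So the K-energy of $M$ is proper on $G$-invariant potentials.
\end{proof}

\section{An upper bound for the $\hat J$-functional}\label{sec:J}

In this section we prove Theorem \ref{thm:J}. We may assume that $\gamma\neq0$ and, after rescaling, that
$$\int_X\om^n=\int_X\gamma\wedge\om^{n-1}=1 .$$
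The letter $C$ denotes constants depending only on $(X,\om)$.

The idea is to join $0$ to $\varphi$ by a path whose velocity is almost a characteristic function, and to compare the derivatives of $\hat J_\gamma$ and $I-J$ along it. This is an analytic counterpart of the slicing of test configurations in \cite{Hat}. The comparison rests on the next lemma. Its proof follows Popovici's method \cite{Pop} of deriving intersection inequalities from a well chosen Monge-Amp\`ere equation. Note that the form $\eta$ is not assumed to be closed.

\begin{lemma}\label{lem:KT}
Let $\eta$ be a smooth positive $(1,1)$-form with $A:=\int_X\eta^n\leq1$, and put $r:=\int_X\gamma\wedge\eta^{n-1}>0$. Then there is $u\in\cH$ such that
$$n\int_X\om_u\wedge\eta^{n-1}\geq nA+r(1-A).$$
\end{lemma}

\begin{proof}
Let $\ell=(1-A)/r\geq0$. By Yau's theorem \cite{Yau} there is $u\in\cH$ with
$$\om_u^n=\eta^n+\ell\,\gamma\wedge\eta^{n-1}.$$
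At a given point, choose coordinates in which $\eta$ is the identity and $\om_u$ is diagonal, with entries $w_1,\dots,w_n$. Let $g_1,\dots,g_n\geq0$ be the diagonal entries of $\gamma$. The equation reads
$$W:=w_1\cdots w_n=1+\frac\ell n\sum_ig_i .$$
Fix $i$. The $n$ numbers $w_i/W$ and $w_j$ $(j\neq i)$ have product $1$, so their sum is at least $n$. Using $W\geq1$ and $x\geq2r-r^2/x$ for $x>0$, we get
$$\sum_jw_j\geq n+(W-1)\frac{w_i}W\geq n+(W-1)\Big(2r-r^2\frac W{w_i}\Big).$$
If $W>1$, average over $i$ with the weights $\frac{\ell g_i}{n(W-1)}$. This gives
$$\sum_jw_j\geq n+\frac\ell n\sum_ig_i\Big(2r-r^2\frac W{w_i}\Big).$$
The same holds if $W=1$, since then $\ell g_i=0$ for all $i$. In terms of forms,
$$n\,\om_u\wedge\eta^{n-1}\geq n\,\eta^n+\ell\big(2r\,\gamma\wedge\eta^{n-1}-r^2\,\gamma\wedge\om_u^{n-1}\big).$$
As $\gamma$ is closed, $\int_X\gamma\wedge\om_u^{n-1}=1$. So the right hand side has integral $nA+\ell r^2=nA+r(1-A)$.
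\end{proof}

Our path is a smooth substitute for the $\om$-psh envelopes of $\min\{\tau,\varphi\}$, $\tau\in\R$. This way of regularizing envelopes comes from Berman \cite{Ber2} and Guedj-Lu-Zeriahi \cite{GLZ}.

\begin{lemma}\label{lem:path}
Let $\varphi\in\cH$ with $\sup\varphi=0$. There are a smooth path $\psi=\psi_\tau$ in $\cH$, $\tau\in\R$, and a probability density $\rho:\R\to(0,1]$ with the following properties, where $\chi=\partial_\tau\psi$.
\begin{enumerate}
\item $\psi_\tau\to\varphi$ as $\tau\to+\infty$ and $\psi_\tau-\tau\to0$ as $\tau\to-\infty$, in $C^\infty$.
\item $0<\chi<1$ and $\int_X\chi(1-\chi)\,\om_\psi^n\leq2\rho$.
\item $n\int_X\chi\,dd^cu\wedge\om_\psi^{n-1}\leq C\rho\,(1-\log\rho)$ for every $u\in\cH$.
\item $-\int_\R\rho\log\rho\,d\tau\leq C+\log\big(2+(I-J)(\varphi)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $s,t\geq0$, not both zero, the Aubin-Yau theorem gives a unique $\Psi=\Psi(s,t)\in\cH$ with
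$$\om_\Psi^n=e^\Psi\big(s\,\om^n+t\,e^{-\varphi}\om_\varphi^n\big).$$
The linearization is invertible, so $\Psi$ depends smoothly on $(s,t)$. Put
$$\psi_\tau:=\Psi(e^{-\tau},1)=\tau+\Psi(1,e^\tau).$$
Since $\Psi(0,1)=\varphi$ and $\Psi(1,0)=0$, property (1) holds.

(2) The equation for $\psi$ is
$$\om_\psi^n=\nu+\nu',\qquad\nu:=e^{\psi-\tau}\om^n,\quad\nu':=e^{\psi-\varphi}\om_\varphi^n .$$
Evaluating it at maximum points of $\psi$ and of $\psi-\varphi$, we find $\psi\leq\tau$ and $\psi\leq\varphi\leq0$. Differentiating it in $\tau$ gives
\begin{equation}\label{eq:chi}
n\,dd^c\chi\wedge\om_\psi^{n-1}=\chi\,\om_\psi^n-\nu=\chi\,\nu'-(1-\chi)\,\nu .
\end{equation}
As $0<\nu<\om_\psi^n$, the maximum principle yields $0<\chi<1$. Integrating \eqref{eq:chi}, we can define
$$a(\tau):=\int_X\nu=\int_X\chi\,\om_\psi^n,\qquad\rho(\tau):=\int_X(1-\chi)\,\nu=\int_X\chi\,\nu'.$$
Then $0<\rho\leq1$ and $a'=-\rho$. Moreover $a(-\infty)=1$ and $a(\tau)\leq e^{-\tau}$, so $\rho$ is a probability density. Property (2) follows from $\chi(1-\chi)\om_\psi^n\leq(1-\chi)\nu+\chi\nu'$.

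(3) We may assume $\sup u=0$. By integration by parts and \eqref{eq:chi},
$$n\int_X\chi\,dd^cu\wedge\om_\psi^{n-1}=\int_Xu\chi\,\nu'-\int_Xu(1-\chi)\,\nu\leq\int_X(-u)(1-\chi)\,\nu .$$
The measure $(1-\chi)\nu$ has mass $\rho$, and it is dominated by $\om^n$ because $\psi\leq\tau$. By Jensen's inequality and \eqref{eq:tian},
$$\frac\kappa\rho\int_X(-u)(1-\chi)\,\nu\leq\log\Big(\frac1\rho\int_Xe^{-\kappa u}\om^n\Big)\leq\log\frac{C_0}\rho .$$

(4) By \eqref{eq:var}, $\frac d{d\tau}\cE(\psi_\tau)=a$. Since $\cE(\psi_\tau)-\tau\to0$ as $\tau\to-\infty$, we obtain
$$\cE(\varphi)=\int_0^\infty a\,d\tau-\int_{-\infty}^0(1-a)\,d\tau .$$
Using $a\leq e^{-\tau}$ again,
$$\int_\R|\tau|\rho\,d\tau=\int_0^\infty a\,d\tau+\int_{-\infty}^0(1-a)\,d\tau\leq2-\cE(\varphi)=:T .$$
Compare $\rho$ with the probability density $q=\frac1{2T}e^{-|\tau|/T}$. Jensen's inequality gives
$$-\int_\R\rho\log\rho\,d\tau\leq-\int_\R\rho\log q\,d\tau\leq1+\log(2T).$$
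Finally $-\cE(\varphi)\leq J(\varphi)+C\leq n(I-J)(\varphi)+C$, because $\sup\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Normalize $\sup\varphi=0$ and take the path of Lemma \ref{lem:path}. For fixed $\tau$ put
$$a=\int_X\chi\,\om_\psi^n,\qquad b=\int_X\chi\,\om\wedge\om_\psi^{n-1},\qquad r=\int_X\chi\,\gamma\wedge\om_\psi^{n-1}.$$
These numbers lie in $(0,1)$, and by \eqref{eq:var} and \eqref{eq:IJ},
\begin{equation}\label{eq:der}
\frac d{d\tau}\hat J_\gamma(\psi_\tau)=n(r-a),\qquad\frac d{d\tau}(I-J)(\psi_\tau)=n(b-a).
\end{equation}
Let $\eta=\chi^{1/(n-1)}\om_\psi$, so that $\eta^{n-1}=\chi\,\om_\psi^{n-1}$. Since $\chi^2\leq\chi^{n/(n-1)}\leq1$, property (2) shows that $A=\int_X\eta^n$ satisfies $a-2\rho\leq A\leq1$. Lemma \ref{lem:KT} now gives $u\in\cH$ with
\begin{align*}
nb+n\int_X\chi\,dd^cu\wedge\om_\psi^{n-1}&\geq nA+r(1-A)\\
&\geq r+(n-1)A\geq r+(n-1)(a-2\rho),
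\end{align*}
where the middle step uses $r\leq1$. By property (3),
$$r-a\leq n(b-a)+C\rho\,(1-\log\rho).$$
This inequality no longer involves $u$. Integrate it over $\tau\in\R$. By \eqref{eq:der} and properties (1) and (4), we obtain
$$\tfrac1n\hat J_\gamma(\varphi)\leq(I-J)(\varphi)+C\log\big(2+(I-J)(\varphi)\big).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:Galois}}\label{sec:main}

For a real $(1,1)$-class $\theta$ on $(X,\om)$ define
$$\lambda(\theta):=\max\{s\in\R\ |\ Q(\theta)-s[\om]\text{ is nef}\}.$$
This is a finite concave function of $\theta$, hence a continuous one. It is non-negative exactly when $Q(\theta)$ is nef, and positive exactly when $Q(\theta)$ is K\"ahler. Since $Q([\om])=[\om]$, we have $\lambda(\theta+c[\om])=\lambda(\theta)+c$.

\begin{proposition}\label{prop:lower}
For every $\theta\in H^{1,1}(X,\R)$ one has $\Gamma(\hat J_\theta)\geq\lambda(\theta)$.
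\end{proposition}

\begin{proof}
Let $s<\lambda(\theta)$ and choose a K\"ahler form $\gamma$ in the class
$$Q(\theta)-s[\om]=(n\mu(\theta)-s)[\om]-(n-1)\theta .$$
Then $\mu(\gamma)=\mu(\theta)-s$. By Theorem \ref{thm:J}, for some constant $C'$,
\begin{align*}
(n-1)\hat J_\theta&=(n\mu(\theta)-s)(I-J)-\hat J_\gamma+O(1)\\
&\geq(n-1)s\,(I-J)-C'\log\big(2+(I-J)\big).
\end{align*}
Hence $\Gamma(\hat J_\theta)\geq s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:general}]
By Proposition \ref{prop:lower}, $\sigma(X,[\om])\geq\delta^A([\om])+\lambda(K_X)>0$. The metric exists by \cite{CC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Galois}]
Write $\sigma=\sigma(N,[\om_N])$ and let $1\leq\delta<\delta_f$. Up to bounded terms,
$$\cK_{B_f}=\Big(1-\frac1\delta\Big)\cK_0+\frac1\delta\big(\Ent_{\delta B_f}+\hat J_{\theta_\delta}\big).$$
Since $\delta<\delta_f$, Lemma \ref{lem:entropy} applies to $\delta B_f$. Together with Proposition \ref{prop:lower} it gives
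\begin{equation}\label{eq:main}
\Gamma(\cK_{B_f})\geq\Big(1-\frac1\delta\Big)\sigma+\frac1\delta\Big(\frac{n+1}n\alpha(\delta B_f)+\lambda(\theta_\delta)\Big),
\end{equation}
with $\alpha(\delta B_f)>0$. Suppose that $Q(\theta_\delta)$ is nef, and that $\sigma\geq0$ or $\delta=1$. Then the right hand side is positive, and Lemma \ref{lem:cover} provides the cscK metric.

For the endpoint, discard the $\alpha$-term in \eqref{eq:main} and let $\delta\to\delta_f$:
$$\Gamma(\cK_{B_f})\geq\Big(1-\frac1{\delta_f}\Big)\sigma+\frac1{\delta_f}\lambda(\theta_{\delta_f}).$$
Under our assumptions both terms are non-negative, and one of them is positive because $\delta_f>1$. We conclude again by Lemma \ref{lem:cover}.
\end{proof}

\section{Proof of Theorem \ref{thm:cyclic}}\label{sec:cyclic}

Rescale so that $[\om_N]=c_1(B)$. Then $B$ is ample, and it is connected since $n\geq2$. As in \cite{ADS}, we use Berman's estimate \cite[Proposition 6.2]{Ber}: for $0<\beta<1$,
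$$\alpha\big((1-\beta)B\big)\geq\min\{\beta,\alpha_N,\alpha_B\},$$
where $\alpha_N,\alpha_B>0$ are Tian's invariants of the class $c_1(B)$ on $N$ and on $B$.

Let $d$ be the order of the covering and take $0<\beta<\min\{\frac1d,\alpha_N,\alpha_B\}$. Define $\delta\in(1,\delta_f)$ by $\delta B_f=(1-\beta)B$. Then
$$\lambda(\theta_\delta)=\lambda(K_N+B)-\beta\geq-\beta .$$
So \eqref{eq:main} gives $\Gamma(\cK_{B_f})\geq\frac\beta{n\delta}>0$, and Lemma \ref{lem:cover} applies. \qed

\section{Applications and Examples}\label{sec:examples}

In this section pull-backs of classes are usually not indicated. To rule out cscK metrics we use Donaldson's theorem \cite{Don2}: if a polarization contains a cscK metric, then every test configuration has Donaldson-Futaki invariant $\DF\geq0$.

\subsection{CscK metrics when the log canonical class is not nef}

\begin{enumerate}
\item Let $N$ be the blow-up of $\pr^3$ along a smooth intersection $Z$ of two quadrics, with hyperplane class $H$ and exceptional divisor $E$. Take $[\om_N]=-K_N=4H-E$. This Fano threefold (family 2.25 in \cite{ACC}) is K\"ahler-Einstein with finite automorphism group.

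Let $B\in|eH|$ be the preimage of a smooth surface of degree $e$ transversal to $Z$. Every class $K_N+cB$ is negative on the fibres of $E\to Z$, so the results of \cite{ADS} never apply. On the other hand $[\om_N]^3=32$ and $H\cdot[\om_N]^2=12$, so
$$Q(K_N+B)=\Big(\frac e8-1\Big)[\om_N]+e\,(2H-E).$$
This class is nef for $e\geq8$. By Corollary \ref{coro:cyclic}, for all $e\geq8$ and all $d\geq2$ dividing $e$, the cyclic covering of order $d$ branched along $B$ has a cscK metric in $f^*c_1(N)$.

\item Let $Y$ be an $n$-dimensional manifold with ample canonical class. Let $X$ be its blow-up along a submanifold of codimension $r\geq2$, with exceptional divisor $E$, and suppose that $K_Y-\epsilon E$ is nef. Then $[\om]=K_Y-aE$ contains a cscK metric in the explicit range
$$0<a\leq\frac{\epsilon-(n-1)(r-1)}n .$$
Indeed, $\mu(K_X)\geq1$ because $K_X-[\om]$ is effective, and
$$n[\om]-(n-1)K_X=K_Y-\big(na+(n-1)(r-1)\big)E$$
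is nef. So Corollary \ref{coro:general} applies.
\end{enumerate}

\subsection{Sharpness: the abelian case}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (a) and (b)]
Let $N$ be the blow-up at one point of an $n$-dimensional abelian variety, with exceptional divisor $E$. Let $L$ be a sufficiently large multiple of an ample class on the abelian variety. Then $L-3E$ is ample, and $[\om_N]=L-E$ contains a cscK metric by Arezzo-Pacard \cite{AP}. For $1\leq b\leq3$ the class $P=L-bE$ is ample, and
$$\mu(P)=\frac{L^n-b}{L^n-1},\qquad Q(P)=\lambda(P)[\om_N]+(n-1)(b-1)L,$$
where $\lambda(P)=n\mu(P)-(n-1)b$. The number $\lambda(P)$ equals $1$ at $b=1$ and is negative at $b=3$. So we can fix a rational $b$ with
$$-\epsilon\mu(P)<\lambda(P)<0 .$$

Let $\theta=P+q[\om_N]$, with $q$ rational and $\lambda(P)+q<0$. We claim that, for $m$ large, if $M\to N$ is any finite covering with $M$ smooth and $K_M=m\theta$, then the pull-back of $[\om_N]$ contains no cscK metric.

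To see this, put $\alpha_s=L-(1+s)E$. Consider the deformation to the normal cone of the pull-back of $E$, with rational parameter $c\in(0,1)$. By the formula of Ross-Thomas \cite{RT}, up to a positive factor,
$$\DF=\alpha_0^n-\alpha_c^n+nm\int_0^c\big(\theta\cdot\alpha_s^{n-1}-\mu(\theta)\alpha_s^n\big)\,ds,$$
the intersection numbers being computed on $N$. The integrand vanishes at $s=0$. Its derivative there is $n\mu(\theta)-(n-1)(b+q)=\lambda(P)+q<0$. Fixing $c$ small and then taking $m$ large, we get $\DF<0$, which proves the claim.

Now let $m$ be large and divisible. Let $N'\to N$ be the double covering branched along a smooth member of $|2(mP-K_N)|$. For this covering $\theta_1=mP$, and the claim with $q=0$ proves (a).

For (b), take $N'$ as the base, with the pull-back of $[\om_N]$, and put $q=-\frac23\lambda(P)$. Let $f:M\to N'$ be the double covering branched along a smooth member of $|2mq(L-E)|$. Then $\delta_f=2$ and $\theta_{3/2}=m(P-\lambda(P)[\om_N])$, so $Q(\theta_{3/2})=m(n-1)(b-1)L$ is nef. But $K_M=m(P+q[\om_N])$, and the claim applies.
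\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (c)]
We start from an unstable polygon, in the spirit of \cite[\S7.2]{Don1}. Let $\Delta$ be the hexagon with vertices $(\pm1,\pm1)$ and $(\pm\frac{21}{10},0)$. Let $ds$ be the lattice measure on its boundary. The horizontal edges have measure $2$ and the other four have measure $\frac1{10}$. For the convex function $g=\max\{|x|-1,0\}$,
\begin{equation}\label{eq:hex}
\int_{\partial\Delta}g\,ds-\frac{|\partial\Delta|}{|\Delta|}\int_\Delta g=\frac{11}{50}-\frac{22}{31}\cdot\frac{121}{150}<0 .
\end{equation}
Starting from $\pr^1\times\pr^1$, blow up pairs of opposite torus fixed points until the fan contains all the normals of $\Delta$. Call the resulting surface $N$. Let $\mathcal C$ be the convex cone of K\"ahler classes on $N$ invariant under the involution $t\mapsto t^{-1}$ of the torus. For these classes the Futaki invariant vanishes on the torus, so extremal metrics are cscK. Let $\mathcal C_0\subset\mathcal C$ be the set of cscK classes.

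The blow-up of an extremal toric manifold at fixed points carries an extremal metric in the classes where the exceptional divisors have equal and small volume \cite{APS}. Hence $\mathcal C_0\neq\emptyset$. The set of extremal classes is open \cite{LeS}, so $\mathcal C_0$ is open in $\mathcal C$. Next, add to $\Delta$ a small rational multiple of a centrally symmetric lattice moment polygon of $N$. This gives a class in $\mathcal C$ for which \eqref{eq:hex} still holds. The left hand side of \eqref{eq:hex} is a positive multiple of a Donaldson-Futaki invariant \cite{Don1}, so $\mathcal C_0\neq\mathcal C$.

As $\mathcal C$ is connected, there is a class $[\om_N]\in\mathcal C\setminus\mathcal C_0$ in the closure of $\mathcal C_0$. The function $\sigma$ is continuous on the K\"ahler cone \cite[Theorem C]{BJ}, so $\sigma(N,[\om_N])\geq0$.

The map $t\mapsto t^2$ extends to a Galois covering $f:N\to N$ with group $(\Z/2)^2$, and $B_f$ is half of the toric boundary. Thus $\delta_f=2$ and $\theta_2=0$. But $[f^*\om_N]=2[\om_N]$ contains no cscK metric.
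\end{proof}

\subsection{Sharpness: the non-abelian case}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (d)]
Let $\Sigma$ be a curve of genus at least $2$, and let $0\to\cO_\Sigma\to\cV\to\cO_\Sigma\to0$ be a non-split extension. Let $M$ be the fibre product over $\Sigma$ of four copies of $\pr(\cV)$. Its quotient by the symmetric group $S_4$ is $N=\pr(\Sym^4\cV)$. The tautological class $\xi$ of $N$ is nef and relatively ample.

The branch locus is the discriminant of binary quartics. It has class $6\xi$ and ramification index $2$, so $\min_i\frac{d_i}{d_i-1}=2$. Since $K_N=-5\xi+K_\Sigma$,
$$\theta_\delta=(3\delta-5)\xi+K_\Sigma .$$
Take $\delta=\frac{11}6$ and $[\om_N]=2\theta_\delta=\xi+2K_\Sigma$. Then $Q(\theta_\delta)=\theta_\delta$ is ample.

Rescaling the extension class exhibits $(N,[\om_N])$ as an arbitrarily small polarized deformation of the cscK manifold $\pr^4\times\Sigma$. The K-energy of such a deformation is bounded from below \cite[Theorem 1.1]{Tos}.

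On the other hand, every holomorphic vector field on $M$ is vertical, and is given by four traceless endomorphisms of $\cV$. As the extension does not split, these are multiples of the nilpotent endomorphism $\cV\to\cO_\Sigma\to\cV$. So the identity component of the automorphism group of $M$ is the unipotent group $\C^4$, and its vector fields have zeros. By the Matsushima-Lichnerowicz theorem, $M$ has no cscK metric in any class.
\end{proof}

\subsection{Conditions on subvarieties}

When $\theta$ is a K\"ahler class, G. Chen \cite{GC} proved that $\hat J_\theta$ is proper if and only if, for some $\epsilon>0$,
\begin{equation}\label{eq:sub}
\int_Z\big(n\mu(\theta)\om^p-p\,\theta\wedge\om^{p-1}\big)\geq\epsilon(n-p)\int_Z\om^p
\end{equation}
for all subvarieties $Z$ of dimension $0<p<n$. For any $\theta$, condition \eqref{eq:sub} holds if $Q(\theta)$ is K\"ahler, and on projective surfaces the two conditions are equivalent for divisor classes. One may therefore hope to use \eqref{eq:sub} in Corollary \ref{coro:general}, or in the case $\delta=1$ of Theorem \ref{thm:Galois}, still with no positivity assumption on $\theta$. This is not possible.

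\begin{proposition}\label{prop:sub}
There are a ramified double covering $f:M\to N$ of projective manifolds and an ample class $[\om_N]$ such that $\theta_1=K_N+B_f$ satisfies \eqref{eq:sub}, but $[f^*\om_N]$ contains no cscK metric.
\end{proposition}

\begin{proof}
\emph{Step 1: a flag variety.} Let $\Phi\subset\pr^m\times\pr^m$ be the incidence hypersurface of bidegree $(1,1)$. It has dimension $n=2m-1$. Let $A,H$ be the two hyperplane classes and put
$$[\om]=A+H,\qquad\theta=2nA-H=(n-\tfrac12)[\om]+(n+\tfrac12)(A-H).$$
By symmetry $\mu(\theta)=n-\frac12$. We claim that \eqref{eq:sub} holds with $\epsilon=\frac1{2n}$.

Effective classes on $\Phi$ are non-negative combinations of Schubert classes, so we may assume that $Z$ is a Schubert variety. Put $t_Z=p\,(A-H)\cdot[\om]^{p-1}\cdot Z/([\om]^p\cdot Z)$. There are two cases.
\begin{itemize}
\item $Z=\pr^i\times\pr^j$ with $i+j\leq m-1$. Then $t_Z=i-j\leq m-1$ and $n-p\geq m$.
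\item $Z$ is a $(1,1)$-divisor in $\pr^i\times\pr^j$, with $i,j\leq m$ and $m<i+j\leq n$. Then $t_Z=(i-j)(1-\frac1{i+j})$ and $n-p=2m-i-j\geq i-j$.
\end{itemize}
In both cases $t_Z\leq(1-\frac1n)(n-p)$. The claim follows, because
$$(n-\tfrac12)(n-p)-(n+\tfrac12)t_Z\geq\tfrac1{2n}(n-p).$$

\emph{Step 2: a toric Fano manifold of large degree.} Let $F_1=\pr^3$, with hyperplane class $\xi_1$. Let $F_{j+1}=\pr(\cO(2\xi_j)\oplus\cO^{\oplus3})\to F_j$ be the bundle of one-dimensional quotients, with nef tautological class $\xi_{j+1}$. Then $F=F_k$ is toric of dimension $m=3k$, and
$$-K_F=2H_F,\qquad H_F:=2\xi_k+\xi_{k-1}+\dots+\xi_1\ \text{ is ample}.$$
From $\xi_{j+1}^{3j+3}=(2\xi_j)^{3j}$ we get $H_F^m\geq(2\xi_k)^m=2^{m(k+1)/2}$.

Place the polytope $\Delta$ of $H_F$ so that it coincides with $\R^m_{\geq0}$ near the origin, and let $S$ be the mean of $|u|=\sum u_i$ over $\Delta$. Among subsets of $\R_{\geq0}^m$ of given volume, this mean is least for a simplex $\{|u|\leq\text{const}\}$. Hence $S\geq\frac m{m+1}(H_F^m)^{1/m}$. We fix $k=25$, so that $m=75$ and
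\begin{equation}\label{eq:S}
S\geq\tfrac{75}{76}\,2^{13}>7500=\tfrac43m^2 .
\end{equation}
All facets of $\Delta$ are at lattice distance $\frac12$ from $(\frac12,\dots,\frac12)$. Let $v$ be the volume of $\Delta$. The divergence theorem gives $\frac12|\partial\Delta|=mv$ and $\frac12\int_{\partial\Delta}|u|\,ds=((m+1)S-\frac m2)v$. Therefore, as $l\to\infty$,
\begin{equation}\label{eq:ehr}
\begin{split}
\#(l\Delta\cap\Z^m)&=v\big(l^m+m\,l^{m-1}+\cdots\big),\\
\sum_{u\in l\Delta\cap\Z^m}|u|&=v\Big(S\,l^{m+1}+\big((m+1)S-\tfrac m2\big)l^m+\cdots\Big).
\end{split}
\end{equation}

\emph{Step 3: the covering.} Choose $m+1$ sections of $H_F$ without common zero. They define a finite map $F\to\pr^m$. Let $N\subset\pr^m\times F$ be the preimage of $\Phi$. It is a $\pr^{m-1}$-bundle over $F$ with $K_N=-mA-H$. Put $[\om_N]=A+H$.

Let $Y\to\pr^m$ be the double covering branched along a general hypersurface of degree $2(5m-2)$, so that $K_Y=(4m-3)A$. Let $M\subset Y\times F$ be the preimage of $N$, which is smooth by Bertini's theorem. For the double covering $M\to N$ we have $\theta_1=(4m-2)A-H=\theta$. As $N\to\Phi$ is finite and surjective, \eqref{eq:sub} holds on $N$ by Step 1 and the projection formula.

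\emph{Step 4: instability.} Consider the ring
$$R=\bigoplus_lH^0(Y,lA)\otimes H^0(F,lH_F).$$
Give the monomial $u\in l\Delta\cap\Z^m$ the weight $|u|$. By \eqref{eq:ehr} and Riemann-Roch on $Y$, the dimension and the total weight of $R_l$ are
\begin{align*}
h(l)&=c\big(l^{2m}+a\,l^{2m-1}+\cdots\big),\\
w(l)&=c\Big(S\,l^{2m+1}+\big(aS+S-\tfrac m2\big)l^{2m}+\cdots\Big),
\end{align*}
where $c>0$ and $a=\frac m2(5-4m)$.

The hypersurface $M$ is defined by an element $s\in R_1$. Its component $s_0$ of weight zero does not vanish, because the chosen sections of $H_F$ have no common zero. The decreasing filtration of $R$ by weights induces a filtration of $R/(s)$ with associated graded ring $R/(s_0)$. This defines a test configuration of $(M,A+H)$, for which
$$\frac{w(l)-w(l-1)}{l\,\big(h(l)-h(l-1)\big)}=\frac{2m+1}{2m}S+\Big(\frac{3S}{8m}-\frac m2\Big)\frac1l+O(l^{-2}).$$
The Donaldson-Futaki invariant is $-2$ times the coefficient of $1/l$, see \cite[\S3]{BHJ}. Thus $\DF=m-\frac{3S}{4m}$, which is negative by \eqref{eq:S}.
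\end{proof}

\begin{remark}
Two questions are not decided by these examples. The first is whether \eqref{eq:sub} can replace the nefness of $Q(\theta_\delta)$ when the base is assumed to be cscK. The second is whether the endpoint $\delta=\delta_f$ is always allowed when $N$ is cscK with non-zero holomorphic vector fields and $Q(\theta_{\delta_f})$ is only nef.
\end{remark}

\end{document}
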